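\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\pr}[1]{\mathrm{Pr}\left[#1\right]}

\begin{document}
\title{Asymptotic Enumeration of Unlabelled Graphs:\\ the Threshold for Hereditary Classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\G$ be a class of graphs that is closed under taking induced subgraphs and has $\ell_n$ labelled and $u_n$ unlabelled members on $n$ vertices. We determine how fast $\G$ has to grow in order to force $u_n\sim\ell_n/n!$, that is, to force almost all of its unlabelled members to be asymmetric. The threshold is $(n!)^2$. Every such class either satisfies $\ell_n\le A^n(n!)^2$ for a constant $A$, or satisfies $u_n\sim\ell_n/n!$ along a subsequence. Under a mild assumption that excludes strong oscillations, the relation holds along all $n$ as soon as $\ell_n/(n^2\ell_{n-1})\to\infty$. This condition is also necessary if vertices may be duplicated within the class. Above the threshold the labelled and the unlabelled random graph thus obey the same limit laws. No information about the structure of $\G$ is needed: we show that a graph with a non-trivial automorphism can be recovered from a proper induced subgraph and a short code.
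\end{abstract}

\section{Introduction \& Main Results}

A class $\G$ of finite simple graphs is \emph{hereditary} if it is closed under isomorphism and under taking induced subgraphs. We always assume that $\G$ contains graphs of every order. Let $\ell_n$ be the number of graphs in $\G$ with vertex set $[n]=\{1,\dots,n\}$ and let $u_n$ be the number of their isomorphism classes, with $\ell_0=u_0=1$. Let $v_n$ count those isomorphism classes that are \emph{symmetric}, that is, have a non-trivial automorphism. A graph $G$ has $n!/|\Aut(G)|$ labellings, and so
\begin{equation}\label{eq:basic}
	u_n-v_n\le \ell_n/n!\le u_n-v_n/2 .
\end{equation}
Hence almost all unlabelled graphs in $\G$ are asymmetric if and only if
\begin{equation}\label{eq:main}
	u_n\sim \ell_n/n!,\qquad n\to\infty .
\end{equation}

When \eqref{eq:main} holds, the unlabelled enumeration problem reduces to the labelled one. When it fails, the two settings can be very different. Panagiotou and Ramzews~\cite{PR} exhibit such a difference for multisets with a subexponential counting sequence, and forests illustrate it well.

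\paragraph{Example.} \emph{For forests the ratio $n!\,u_n/\ell_n$ grows exponentially~\cite{Otter}. Moreover, if $N,n-N\to\infty$, then a random unlabelled forest with $n$ vertices and $N$ components consists of one large tree, isolated vertices and a stochastically bounded remainder. Its labelled counterpart has a phase transition at $N\sim n/2$ instead, see~\cite{PR}.}

\medskip
This paper addresses the question behind such comparisons: for which classes do symmetries matter at all? Our answer involves nothing but the ratio
\[
	r_n:=\ell_n/\ell_{n-1}.
\]
There is one evident obstruction to \eqref{eq:main}. Call $\G$ \emph{twin-closed} if for every $G\in\G$ and every vertex $x$ of $G$ we can add a \emph{twin} of $x$ without leaving $\G$. A twin is a new vertex, adjacent to $x$ or not, that has the same neighbours as $x$ in $G-x$. In such a class every transposition fixes at least $\ell_{n-1}$ labelled graphs, and Burnside's lemma yields
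\begin{equation}\label{eq:twins}
	\frac{n!\,u_n}{\ell_n}\ge 1+\binom n2\frac1{r_n}.
\end{equation}
So \eqref{eq:main} requires $r_n/n^2\to\infty$. Our first result says that this condition, which is just enough to rule out twins, rules out all other automorphisms as well.

We call $\G$ \emph{factorial} if $\ell_n\le n^{cn}$ for some $c$ and all $n\ge1$, and \emph{steady} if it is factorial or if $r_n/n^{83}\to\infty$. The exponent $83$ has no significance. What matters is that $\G$ is steady whenever $\log r_n/\log n$ has a limit, finite or infinite.

\begin{theorem}\label{thm:main}
Suppose that $\G$ is hereditary and steady. If $r_n/n^2\to\infty$, then
\[
	u_n\sim \ell_n/n!,\qquad n\to\infty.
\]
If $\G$ is twin-closed, then the converse is also true.
\end{theorem}

If we do not insist on all $n$, then heredity is the only assumption needed.

\begin{theorem}\label{thm:dichotomy}
Suppose that $\G$ is hereditary. Then there is an $A>0$ such that $\ell_n\le A^n(n!)^2$ for all $n$, or else
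\[
	\liminf_{n\to\infty}\frac{n!\,u_n}{\ell_n}=1 .
\]
\end{theorem}

In other words, a hereditary class in which the proportion of symmetric graphs stays bounded away from zero has at most $A^n(n!)^2$ labelled members. The bound is best possible, and the lower limit cannot be replaced by a limit, see Section~\ref{sec:discussion}. Both theorems are derived in Section~\ref{sec:proof_main} from the following inequality, which is valid for every $n$.

\begin{theorem}\label{thm:inequality}
Suppose that $\G$ is hereditary. Let $a=2$ if $\G$ is factorial, and $a=83$ otherwise. Then there is an $A>0$ such that
\[
	v_n\le\sum_{1\le s\le n}(An^{a-1})^s\,u_{n-s},\qquad n\in\mathbb N .
\]
\end{theorem}

As we shall see, iterating this bound gives
\begin{equation}\label{eq:iterated}
	1\le\frac{n!\,u_n}{\ell_n}\le\sum_{0\le s\le n}(2An^{a})^s\,\frac{\ell_{n-s}}{\ell_n}.
\end{equation}
For factorial classes the term $s=1$ matches \eqref{eq:twins} up to a constant factor.

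Let us turn to limit laws. Let $\mathsf U_n$ be a uniformly random unlabelled graph of order $n$ from $\G$, and let $\mathsf L_n$ be the isomorphism class of a uniformly random labelled one. For every $G$ we have $\pr{\mathsf L_n=G}\le (n!\,u_n/\ell_n)\pr{\mathsf U_n=G}$. The total variation distance is therefore at most $n!\,u_n/\ell_n-1$, and we obtain the following consequence.

\begin{corollary}
Suppose that $\G$ is hereditary and steady and that $r_n/n^2\to\infty$. Then the total variation distance of $\mathsf U_n$ and $\mathsf L_n$ tends to zero. In particular, limit laws for the number and the sizes of the components, and Benjamini--Schramm limits, transfer between the two models.
\end{corollary}

A crude lower bound on $r_n$ is all that is needed to apply these results. We do not have to know $\ell_n$, or even $\log\ell_n$, asymptotically.

\paragraph{Example (sparse classes).} \emph{Let $d\ge3$ and let $\G$ consist of the $d$-degenerate graphs, or of the unions of $d$ forests, or of the unions of $d$ planar graphs. These classes are factorial. We can always add a vertex with at most $d$ arbitrary neighbours, so $r_n=\Omega(n^d)$. Together with $n!/(n-s)!\ge(n/\mathrm e)^s$, the bound \eqref{eq:iterated} yields}
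\[
	u_n=\bigl(1+O(n^{2-d})\bigr)\,\ell_n/n! .
\]

\paragraph{Example (forbidden subgraphs).} \emph{Let $\G$ consist of the graphs without a copy of a fixed graph $F$ that contains a cycle. Taking subgraphs of a dense graph of large girth~\cite{Erdos} shows that $\ell_n\ge 2^{n^{1+\eta}}$ for some $\eta>0$ and large $n$, so Theorem~\ref{thm:dichotomy} gives \eqref{eq:main} along a subsequence. If $F$ has diameter at most two, as $C_4$ and all $K_{p,q}$ do, then \eqref{eq:main} holds along all $n$. Indeed, by the lower bound on $\ell_{n-1}$, at least half of the members on $[n-1]$ have a vertex $x$ of degree at least $n^{\eta/2}$. Hand over any subset of the edges at $x$ to the new vertex $n$. This creates no copy of $F$, since $x$ and $n$ are at distance at least three. The original graph and the subset are determined by the result and $x$, so $r_n\ge 2^{n^{\eta/2}}/(2n)$.}

\paragraph{Example (geometric classes).} \emph{There are $n^{(3+o(1))n}$ labelled intersection graphs of disks and $n^{(4+o(1))n}$ of segments in the plane~\cite{MM,Sauermann}. In both cases \eqref{eq:main} holds along a subsequence.}

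\paragraph{Proof Strategy}
To prove Theorem~\ref{thm:inequality} we delete $s\ge1$ vertices from a symmetric graph $G$ and show that $G$ is one of at most $(An^{a-1})^s$ graphs determined by the remaining \emph{unlabelled} graph. An automorphism $\sigma$ tells us how to put a deleted vertex back. The difficulty is that $\sigma$ is far too expensive to write down unless we delete a large part of its support. This can be done if $\sigma$ has odd order. If $\sigma$ is an involution, deleting vertices from two of its $2$-cycles destroys the information about the edges between them.

For factorial classes we resolve this in two steps. An entropy inequality allows us to delete vertices from a small positive fraction of a given set of $2$-cycles at little cost. A sparse approximation of the graph formed by the $2$-cycles then allows us to find the relevant part of $\sigma$ in the remaining graph almost for free. For arbitrary classes we use a dichotomy. Either the graphs obtained by removing one $2$-cycle have many additional automorphisms, and these restore the lost edges, or one such graph is so rigid that it determines a deleted vertex.

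\paragraph{Plan of the Paper}
Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:discussion} examines our assumptions. Section~\ref{sec:aux} contains the auxiliary results, none of which involves graph automorphisms. The theorems are proved in Section~\ref{sec:proofs}.

\paragraph{Notation}
We write $N(x)$ for the neighbourhood of a vertex $x$ and $\triangle$ for the symmetric difference. For a graph $I$ we set $I(x,y)=1$ if $xy$ is an edge and $I(x,y)=0$ otherwise. A vertex $y$ \emph{splits} a set $U$ of vertices if $y\notin U$ and $y$ has both a neighbour and a non-neighbour in $U$. Logarithms are natural.

\subsection{Further Related Work}\label{sec:related}

For the class of all graphs, \eqref{eq:main} goes back to P\'olya, see~\cite{HP} and also~\cite{ER}. Wright~\cite{Wright} found the necessary and sufficient condition for graphs with a prescribed number of edges, and Theorem~\ref{thm:main} can be seen as an analogue for hereditary classes. Regular graphs were treated by Bollob\'as~\cite{Bollobas} and by McKay and Wormald~\cite{MW}. These results rely on a good estimate for the number of labelled objects.

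The closest general result that we know of is due to Pr\"omel~\cite{Promel}. He proved \eqref{eq:main} for hereditary classes of structures with one binary relation for which $\log\ell_n$ is of order $n^2$ and satisfies a precise growth condition. This covers partial orders and $K_t$-free graphs. The classical approach is to bound the number of graphs fixed by each permutation separately, and for a general class it stops far from the threshold. For example, there are $n^{(1/2+o(1))n}$ involutions without fixed points, and heredity directly gives only that each of them fixes at most $2^{s^2}\ell_{n-s}$ graphs, for any $s\le n/2$. This is of no use when $r_n$ grows polynomially.

The possible growth rates of hereditary classes have been studied extensively. We refer to \cite{ABBM,BBW,BT} for labelled and to \cite{BBSS} for unlabelled graphs. For classes with $\ell_n\le A^nn!$, the comparison of the two counts up to exponential factors is discussed in~\cite{BDSZZ}; that range is not our topic.

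\subsection{Discussion -- The Role of the Assumptions}\label{sec:discussion}

The threshold cannot be lowered, as the permutation graphs show. Such a graph consists of the pairs on which two linear orders of the vertex set disagree, so $\ell_n\le(n!)^2$. A proportion $\mathrm e^{-2}+o(1)$ of all pairs of orders form a simple permutation~\cite{AAK}, and in that case at most four pairs of orders give the same graph~\cite{Gallai}. Thus $\ell_n=\Theta((n!)^2)$ and $r_n=\Theta(n^2)$. The class is hereditary and twin-closed, and so $\liminf n!\,u_n/\ell_n>1$ by \eqref{eq:twins}.

The subsequence in Theorem~\ref{thm:dichotomy} is needed because $\ell_n$ may oscillate, compare~\cite{BBW}. Given $n_1<n_2<\cdots$, let $\G$ contain the graphs that, for some $i$, have at most $n_{i+1}$ vertices and no cycle of length at most $n_i+1$. If the sequence grows fast enough, then $\ell_n\ge n^{3n}$ for $n=n_2,n_3,\dots$. On the other hand, the members of order $n_i+1$ are exactly the forests, so $n!\,u_n/\ell_n$ is unbounded.

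We do not know whether Theorem~\ref{thm:inequality} holds with $a=2$ for all hereditary classes. This would remove the word ``steady'' from Theorem~\ref{thm:main}. The only classes affected are those in which $\log r_n/\log n$ is unbounded and yet has lower limit at most $83$.

\section{Auxiliary Results}\label{sec:aux}

The proofs of the theorems use two results from the literature.

\begin{lemma}\label{lem:cited}
\begin{enumerate}
\item[(i)] \textup{(Shearer's inequality~\cite{CGFS})} Let $E$ be a finite set and $\F\subseteq\{0,1\}^E$. Suppose that every element of $E$ lies in at least $d$ of the sets $E_1,\dots,E_j\subseteq E$, and let $\F_i$ be the projection of $\F$ to $E_i$. Then $|\F|^d\le\prod_i|\F_i|$.
\item[(ii)] \textup{(Babai~\cite{Babai86})} A strictly decreasing chain of subgroups of the symmetric group of degree $k$ has at most $2k$ steps.
\end{enumerate}
\end{lemma}

For a graph $F$ and a set $T$ of vertices, let $F^T$ be obtained by erasing all edges with both ends in $T$. The next lemma says that a suitable erasure loses little information. The peeling in its proof is modelled on the orientation of one-inclusion graphs~\cite{HLW}.

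\begin{lemma}\label{lem:erase}
Let $\F$ be a family of graphs on $[k]$ that is invariant under relabelling, and let $1\le s<k$. We can declare some of the pairs $(F,T)$, where $F\in\F$, $T\subseteq[k]$ and $|T|=s$, to be \emph{good} in such a way that
\begin{enumerate}
\item[(i)] goodness is invariant under relabelling, and every $F\in\F$ belongs to a good pair;
\item[(ii)] at most $|\F|^{(s/k)^2}$ good pairs have the same $T$ and the same $F^T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=(s/k)^2$ and let $\F'\subseteq\F$ be non-empty. Any potential edge lies inside at most a fraction $\delta$ of the sets $T$. By Lemma~\ref{lem:cited}(i), for some $T$ the map $F\mapsto F^T$ takes at least $|\F'|^{1-\delta}$ values on $\F'$. One of its non-empty fibres then has size at most $|\F|^\delta$.

Start with $\F'=\F$. Declare all $(F,T)$ good for which $F\in\F'$ and $|\{F'\in\F':F'^T=F^T\}|\le|\F|^\delta$. Remove the corresponding graphs from $\F'$, and repeat. Each round removes a graph and preserves the invariance of $\F'$, which gives (i). A fibre that produces good pairs is emptied in the same round, which gives (ii).
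\end{proof}

For a connected graph $C$ let $\lambda(C)$ be the largest number of vertices of degree one in a spanning tree. The following is a simple form of a well-known fact, compare~\cite{KW}.

\begin{lemma}\label{lem:leaves}
\begin{enumerate}
\item[(i)] Every connected graph $C$ has a set $W(C)$ of at most $10\lambda(C)$ vertices such that all other vertices have degree at most two, and at most $4\lambda(C)$ edges have exactly one end in $W(C)$.
\item[(ii)] For fixed $\lambda_0$ there are $2^{O(s)}$ unlabelled graphs of order $s$ all of whose components satisfy $\lambda(C)<\lambda_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We may assume that $C$ has an edge. Take a spanning tree with $\lambda=\lambda(C)$ leaves, and call its vertices of degree other than two \emph{nodes}. There are at most $2\lambda$ nodes, and they cut the tree into at most $2\lambda$ paths. Let $W(C)$ contain the vertices within tree distance two of a node. Then $|W(C)|\le10\lambda$, and at most $4\lambda$ tree edges leave $W(C)$.

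It remains to show that no $x\notin W(C)$ lies on an edge $xy$ outside the tree. Otherwise let $x,x_1,x_2,\dots$ be the tree path from $x$ to $y$, and exchange $x_1x_2$ for $xy$. Then $x_1$ becomes a leaf. If $y=x_2$, no leaf is lost. If $y\ne x_2$, then $x_2$ becomes a leaf too and at most one leaf is lost. Both cases contradict the choice of the tree.

(ii) By (i), a component of order $k$ arises by adding $O(1)$ edges to a disjoint union of paths and cycles. This leaves at most $4^kk^{O(1)}=2^{O(k)}$ possibilities. There are at most $2^s$ choices for the orders of the components.
\end{proof}

The last lemma approximates an arbitrary graph $I$ of order $m\le n$, up to a sparse error, by using few reference vertices. Put $L=\log n$. Given a set $K$ of vertices, the \emph{type} of a vertex $P$ is $N(P)\cap K$. A non-empty type is \emph{common} if more than $L^3$ vertices have it, and \emph{rare} otherwise. A \emph{predictor} consists of the set $K$ and, for each common type, a bit and a vertex of that type, called its \emph{delegate}. Let $\bar P$ be the delegate of the type of $P$ if this type is common, and let $\bar P=P$ if it is rare. For $P\ne Q$ the prediction is
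\begin{equation}\label{eq:prediction}
	\hat I(P,Q):=
	\begin{cases}
	0,&\text{if $P$ or $Q$ has empty type},\\
	\text{the bit of their type},&\text{if $P$ and $Q$ have the same common type},\\
	I(\bar P,\bar Q),&\text{otherwise}.
	\end{cases}
\end{equation}

\begin{lemma}\label{lem:predictor}
Let $n$ be sufficiently large and let $I$ be a graph of order $m\le n$. There are a predictor and a set $B$ of at most $15m/L^3$ vertices, containing $K$ and all delegates, with the following property. The graph $J$ on the vertices outside $B$, in which $PQ$ is an edge if and only if $I(P,Q)\ne\hat I(P,Q)$, has maximum degree at most $L^7$.
\end{lemma}

\begin{proof}
We begin with a standard sampling argument, as in~\cite{Babai81}. Let $\Delta=3L^4$ and put each vertex into $K$ independently with probability $L^{-3}$. A given set of more than $\Delta$ vertices is missed with probability at most $n^{-3}$, and $|K|\le 2m/L^3$ with probability at least $1/2$. So we can fix $K$ with $|K|\le2m/L^3$ such that vertices of empty type have degree at most $\Delta$, and $|N(P)\triangle N(Q)|\le\Delta$ whenever $P$ and $Q$ have the same type.

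For each common type choose two vertices of that type uniformly at random, all choices being independent. The first is the delegate, and the bit is the value of $I$ on the two. Let $\tilde P$ be the second vertex chosen for the type of $P$, and $\tilde P=P$ if the type is rare. For distinct $P,Q$ of non-empty type, $\hat I(P,Q)$ is distributed as $I(\bar P,\tilde Q)$. Summing over all $P,Q$ of non-empty type,
\begin{align*}
	\sum_{P,Q}\pr{I(P,Q)\ne I(\bar P,Q)}&\le\Delta m,\\
	\sum_{P,Q}\pr{I(\bar P,Q)\ne I(\bar P,\tilde Q)}
	&=\sum_{P,Q}\pr{I(P,Q)\ne I(P,\tilde Q)}\le\Delta m.
\end{align*}
The equality holds because $\bar P$ is independent of $\tilde Q$ and $\sum_P\pr{\bar P=P'}=1$ for every $P'$ of non-empty type. At most $2\Delta m$ wrongly predicted ordered pairs involve the empty type. Hence some predictor errs on at most $4\Delta m=12L^4m$ ordered pairs. Let $B$ consist of $K$, the at most $m/L^3$ delegates, and the at most $12m/L^3$ vertices $P$ for which $I(P,Q)\neq\hat I(P,Q)$ for more than $L^7$ vertices $Q$.
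\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:dichotomy}}\label{sec:proof_main}

We assume Theorem~\ref{thm:inequality}, which is proved in the remaining subsections. Put $\theta=An^{a-1}$. Together with \eqref{eq:basic}, the theorem gives
\[
	u_k\le\frac{\ell_k}{k!}+\sum_{1\le s\le k}\theta^su_{k-s},\qquad 0\le k\le n.
\]
We substitute this inequality into itself repeatedly. An integer $s$ has at most $2^s$ compositions, so $u_n\le\sum_{s\ge0}(2\theta)^s\ell_{n-s}/(n-s)!$. This implies \eqref{eq:iterated}.

Fix $M>2A\mathrm e^a$ and let $f_k=\ell_k/(M^k(k!)^a)$. Call $n$ a \emph{record} if $f_n\ge f_k$ for all $k\le n$. Since $n!/(n-s)!\ge(n/\mathrm e)^s$, a record satisfies $\ell_{n-s}/\ell_n\le(\mathrm e^a/(Mn^a))^s$ for all $s$. By \eqref{eq:iterated},
\begin{equation}\label{eq:record}
	1\le\frac{n!\,u_n}{\ell_n}\le\frac1{1-2A\mathrm e^a/M}\qquad\text{for every record $n$}.
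\end{equation}

Under the assumptions of Theorem~\ref{thm:main} we have $r_n/n^a\to\infty$. Then $f_n/f_{n-1}\to\infty$, so every large $n$ is a record. As $M$ is arbitrary, \eqref{eq:main} follows. The converse is immediate from \eqref{eq:twins}.

For Theorem~\ref{thm:dichotomy} suppose that $(\ell_n/(n!)^2)^{1/n}$ is unbounded. Then so is $(\ell_n/(n!)^a)^{1/n}$. This is trivial for $a=2$, and for $a=83$ it holds because $\G$ is not factorial. So $(f_k)$ is unbounded and there are infinitely many records for each $M$. Now apply \eqref{eq:record} and let $M\to\infty$.\qed

\subsection{Setup and Notation for Theorem \ref{thm:inequality}}\label{sec:setup}

Since $v_n\le2^nu_{n-1}$, we may assume that $n$ is large. Fix for every unlabelled graph a representative with a linearly ordered vertex set. Let $\mathcal S$ be a family of unlabelled graphs of order $n$ from $\G$. To bound its size, we delete some number $s\ge1$ of vertices from each $G\in\mathcal S$ and identify the result with its representative $H\in\G$. We then specify a \emph{code} such that $n$, $H$ and the code determine $G$ up to isomorphism. The code may refer to the vertices of $H$. We say that $\mathcal S$ has \emph{rate} $\theta$ if at most $\theta^s$ codes occur with any given $H$ of order $n-s$. In that case
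\[
	|\mathcal S|\le\sum_{1\le s\le n}\theta^su_{n-s}.
\]
It is therefore enough to cover the symmetric graphs by a bounded number of families of rate $O(n^{a-1})$. We will use without comment that there are at most $(q+1)^k$ lists of length at most $k$ over an alphabet of size $q$.

Every symmetric graph $G$ has an automorphism $\sigma$ of prime order $p$. By a \emph{cycle} we now mean an orbit of $\sigma$ of length $p$. Two cycles \emph{interact} if the bipartite graph between them is neither complete nor empty. This defines the \emph{interaction graph} $I$, whose vertices are the $m\ge1$ cycles. Note that a cycle can be split only by vertices of cycles that interact with it, and in particular not by a fixed point of $\sigma$.

\begin{lemma}\label{lem:odd}
The graphs with an automorphism of odd prime order are covered by two families of rate $O(n)$.
\end{lemma}

\begin{proof}
The permutation that acts as $\sigma$ on the cycles of one component of $I$ and fixes all other vertices is an automorphism. So we may assume that $I$ is connected.

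If $m=1$, delete $s=p-1$ vertices of the cycle. The code consists of its remaining vertex $x$ and the adjacencies between $x$ and $\sigma x,\dots,\sigma^{p-1}x$. There are at most $n2^s$ codes.

Let $m\ge2$ and $h=(p-1)/2$. Denote the cycles by $F_1,\dots,F_m$, and let layer $d$ consist of those at distance $d$ from $F_1$ in $I$. Give every cycle in layer $d+1$ an interacting parent in layer $d$. We choose vertices $x_i\in F_i$, layer by layer, and set $U_i=(x_i,\sigma x_i,\dots,\sigma^hx_i)$. The vertex $x_1$ is arbitrary. If $F_j$ is the parent of $F_i$, then all vertices of $F_i$ have the same number $k$ of neighbours in $F_j$, and $0<k<p$. Choose $x_i$ adjacent to $x_j$ if $k\le h$, and non-adjacent otherwise. In the first case each vertex of $U_i$ has between $1$ and $h$ neighbours in $U_j$, and in the second case between $1$ and $h$ non-neighbours. So every vertex of $U_i$ splits $U_j$.

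Delete the $s=mh$ vertices in the sets $F_i\setminus U_i$. For any two vertices of $G$, at most $2h<p$ powers of $\sigma$ map one of them to a deleted vertex. Thus $H$ and the tuples $U_i$ determine $G$.

The code gives $h$, in at most $s$ ways, and $U_1$, in at most $n^{h+1}$ ways. Suppose that the tuples in the layers up to $d$ are known. The other vertices of $H$ that split a tuple of layer $d$ are exactly the vertices of the tuples of layer $d+1$. There are at most $b:=\min\{3s,n\}$ of them. To arrange them into tuples, we repeatedly take the least unused one and give its position in its tuple and the other $h$ entries. This has at most $(h+1)b^h\le(2b)^h$ possibilities per tuple. Since $s-h\ge1$, the number of codes is at most
\[
	s\,n^{h+1}(2b)^{s-h}\le s\,2^s n^s\,b\le(8n)^s.\qedhere
\]
\end{proof}

From now on $p=2$, and we call the cycles \emph{pairs}. Between two interacting pairs the edges form a perfect matching, so each of the four vertices splits the other pair. To \emph{damage} a set $T$ of $s$ pairs means to delete one vertex from each of them. The other vertex is the \emph{survivor} of the pair. We record two facts.
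\begin{itemize}
\item[(F1)] If $Q$ is undamaged, then $I(P,Q)$ can be read off in $H$ from $Q$ and a single vertex of $P$.
\item[(F2)] The graph $G$ is determined by $H$ and the following data: the survivors; a bit for each $P\in T$ that tells whether $P$ is an edge; the graph $I[T]$; and, for each $P\in T$, the set of those vertices of $H$ that split $P$ and are not survivors.
\end{itemize}
Indeed, for a survivor $x$ the data give all vertices of $H$ on which $x$ and $\sigma x$ differ, and two deleted vertices are adjacent if and only if their survivors are. If all undamaged pairs are known, then (F1) supplies the last item in (F2). The bits in (F2) contribute a factor $2^s$. They are part of every code below and will not be mentioned again.

\subsection{Proof of Theorem \ref{thm:inequality} for Factorial Classes}

Let $c\ge1$ be such that $\ell_k\le k^{ck}$ for all $k\geq1$, and put $\lambda_0=400c$. Implicit constants may depend on $c$. Apply Lemma~\ref{lem:predictor} to $I$ to obtain a predictor, a set $B$ of pairs and the graph $J$. Let $Z$ be the set of pairs outside $B$ that have a rare type.

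The pairs in $B$ will never be damaged. The \emph{base data} list them, together with three bits each: whether the pair is in $K$, whether it is a delegate, and if so the bit of its type. From the base data we can compute for every vertex $y$ of $H$ the set of pairs in $K$ that $y$ splits. We call this the type of $y$. It is the type of the pair containing $y$, and it is empty if $y$ is a fixed point. By \eqref{eq:prediction} and (F1) we obtain a third fact.
\begin{itemize}
\item[(F3)] Let $x$ be a vertex of $H$ in a pair $P\notin B$. Let $y\notin P$ be a vertex of $H$ that lies in no pair of $B\cup Z$. From $x$, $y$ and the base data we can compute a bit that equals $\hat I(P,Q)$ if $y$ lies in a pair $Q$, and equals $0$ if $y$ is a fixed point. This bit tells correctly whether $y$ splits $P$ if and only if $y$ does not lie in a $J$-neighbour of $P$.
\end{itemize}

Call a component $C$ of $J$ \emph{heavy} if it meets $Z$ or if $\lambda(C)\ge\lambda_0$, and \emph{light} otherwise. With the sets from Lemma~\ref{lem:leaves} put
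\[
	W:=\bigcup_{C\text{ heavy}}W(C)
	\qquad\text{and}\qquad
	t:=|Z|+\sum_{C\text{ heavy}}\lambda(C).
\]
Then $|Z|+|W|\le10t$. We show that each of the following two cases gives a family of rate $O(n)$. Together with Lemma~\ref{lem:odd} this proves the theorem with $a=2$.

\paragraph{Case 1: $t\le m/L$.}
Let $T$ consist of all pairs outside $B\cup Z\cup W$, and damage $T$. At most $11m/L$ pairs are undamaged, so $s\ge m/2$. The list of undamaged pairs and the base data have $n^{O(s/L)}=2^{O(s)}$ possibilities.

Each component of $J[T]$ is a light component of $J$, a path or a cycle. By Lemma~\ref{lem:leaves}(ii) there are $2^{O(s)}$ possibilities for the isomorphism class of $J[T]$. The code gives this class. It then lists the survivors in the order prescribed by the representative of the class, in at most $n^s$ ways. Now $J[T]$ is known, and (F3) yields $I[T]$. By (F1) and (F2) the graph $G$ is determined. The number of codes is $2^{O(s)}n^s$.

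\paragraph{Case 2: $t>m/L$.}
First note that $t\ge\lambda_0$. If $Z=\emptyset$, this holds because there is a heavy component. If $Z\ne\emptyset$, then $K\neq\emptyset$, so that $m\ge L^3/15$ and $t>L^2/15$.

\emph{The choice of $T$.} We choose a rooted spanning forest in every heavy component $C$. Suppose that $C$ contains $z\ge1$ pairs of $Z$. We can take a forest of $z$ trees rooted at these pairs, or a spanning tree with $\lambda(C)$ leaves rooted at one of them. The better choice has at least $\max\{z,\lambda(C)-1\}\ge(z+\lambda(C))/3$ pairs without children. If $C$ does not meet $Z$, we take a spanning tree with $\lambda(C)$ leaves and an arbitrary root, which we call an \emph{extra root}. At least $\lambda(C)/3$ of its pairs have no children, and the extra root is not among them. There are at most $t/\lambda_0$ extra roots.

Let $X$ be a set of $k=\lceil t/3\rceil$ pairs without children, and put $s=\lfloor k/(4c)\rfloor$. Since $t\ge\lambda_0$, we have $s\ge k/(8c)$, and hence
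\begin{equation}\label{eq:sizes}
	t\le24cs,\qquad m\le24csL,\qquad |B|=O(s/L^2).
\end{equation}
Let $\F$ be the family of all graphs on $[k]$ that occur as the graph induced by $k$ pairs in the interaction graph of an involution of some member of $\G$. Such a graph is determined by the subgraph induced on the $2k\le n$ vertices of these pairs. By heredity, $|\F|\le\ell_{2k}\le n^{2ck}$. Lemma~\ref{lem:erase} gives a set $T\subseteq X$ of size $s$ such that $(I[X],T)$ is good, whichever way we number $X$. We damage $T$.

\emph{Finding the heavy components in $H$.} Say that a pair is \emph{identified} once we know its vertices in $H$, that is, both vertices or the survivor. The code starts with the base data and the extra roots. By \eqref{eq:sizes} these have at most
\[
	2^{O(s)}(n+1)^{2t/\lambda_0}\le2^{O(s)}n^{s/8}
\]
possibilities. The vertices of $H$ in pairs of $Z$ can now be recognised: they lie in no pair of $B$, and their type is non-empty and has no delegate. For each of them the code says that it is a survivor or gives its partner among the at most $2L^3$ vertices of the same type. This identifies all pairs of $Z$ and has $L^{O(s)}$ possibilities.

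For an identified undamaged pair $Q\notin B$, let $E(Q)$ be the set of vertices of $H$ that lie in $J$-neighbours of $Q$ that are not yet identified. We know which vertices split $Q$, so we can compute $E(Q)$ by (F3). Moreover, $|E(Q)|\le2L^7$. We repeat the following step for as long as possible. Take the first such $Q$ with $E(Q)\ne\emptyset$ and the least $y\in E(Q)$. The code says that $y$ is a survivor, or it gives the rank of $\sigma y$ in $E(Q)\setminus\{y\}$. Each step identifies a new pair, so there are at most $m$ steps. All roots are identified at the start and no pair with a child is damaged. Hence the process identifies all pairs in heavy components, and clearly no pair in a light one.

We claim that the answer is ``rank one'' in all but $17t$ steps. Any other answer requires that $y$ is a survivor, which happens at most $s\le t$ times, or that $Q$ has at least two unidentified neighbours. A step with $Q\in W$ identifies a pair in $W$ or adjacent to $W$, so by Lemma~\ref{lem:leaves}(i) there are at most $14t$ such steps. If $Q\notin W$ has two unidentified neighbours, then it has no other neighbour. So $Q$ was not identified from a neighbour, and it belongs to $Z$ or is an extra root. This happens at most once for each such $Q$, and thus at most $2t$ times. The claim follows.

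Pad the sequence of answers with ``rank one'' to length $\lceil24csL\rceil$. It deviates from this value in $O(s)$ positions, with at most $2L^7$ options each. Thus there are $L^{O(s)}$ sequences.

\emph{Restoring $G$.} The code next specifies $X$ among the at most $m$ identified pairs, in $L^{O(s)}$ ways. By (F1) we then know $I[X]$ except for the edges inside $T$. By Lemma~\ref{lem:erase} the number of possibilities for $I[T]$ is at most
\[
	|\F|^{(s/k)^2}\le n^{2cs^2/k}\le n^{s/2},
\]
and the code selects the correct one. Finally, let $P\in T$ and let $y$ be a vertex of $H$ that is not a survivor. If $y$ lies in an identified pair, then (F1) tells whether $y$ splits $P$. Otherwise $y$ is a fixed point or lies in a light component. As $P$ is in a heavy component, (F3) gives the correct answer. So $G$ is determined, by (F2). Altogether the number of codes is at most $L^{O(s)}n^{5s/8}$, which is at most $n^s$ for large $n$.\qed

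\subsection{Proof of Theorem \ref{thm:inequality} for Arbitrary Classes}

In view of Lemma~\ref{lem:odd} it suffices to cover the graphs with an involution $\sigma$ by three families of rate $O(n^{82})$. Let $P\neq Q$ be pairs and $\tau\in\Aut(G-P)$. We say that $(P,\tau)$ \emph{moves} $Q$ if $\tau Q\ne Q$ as sets. A pair is \emph{loose} if it is moved by some $(P,\tau)$, and \emph{rigid} otherwise.

\paragraph{Case 1: $I$ has an independent set $T$ with $|T|\ge m/13$.}
Damage $T$. The code lists the survivors and the undamaged pairs, which are at most $2m\le26s$ vertices in total. By (F1) and (F2) this determines $G$, and the rate is $O(n^{26})$.

\paragraph{Case 2: at least $m/13$ pairs are loose.}
Choose $(P_1,\tau_1),\dots,(P_k,\tau_k)$ with $k\le m$ such that every loose pair $Q$ is moved by one of them, and let $i(Q)$ be the least such index. Pick $x_Q\in Q$ with $\tau_{i(Q)}x_Q\notin Q$. Draw an arc from $Q$ to the pair containing $\tau_{i(Q)}x_Q$, if there is one. A loopless digraph with out-degrees at most one is $3$-colourable. So there is a set $T$ of $s\ge m/39$ loose pairs that spans no arc. We damage $T$, with survivors $x_Q$.

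The code first lists the survivors and the undamaged pairs, at most $78s$ vertices. We name each deleted vertex after its survivor. Then $\sigma$ is known, and so is the full neighbourhood in $G$ of every vertex outside the damaged pairs. Next, for each $Q\in T$ and $i=i(Q)$ the code records
\[
	i,\qquad P_i,\qquad \tau_ix_Q,\qquad \tau_i\sigma x_Q,\qquad I(Q,P_i),
\]
in at most $2n^4$ ways.

This determines $I[T]$. To see this, let $Q,Q'\in T$ be distinct with $i:=i(Q)\le i(Q')$. If $Q'=P_i$, then $I(Q,Q')$ is recorded. Otherwise $x_Q$ splits $Q'$ if and only if $\tau_ix_Q$ splits $\tau_iQ'$. The set $\tau_iQ'$ is recorded if $i(Q')=i$, and it equals $Q'$ if $i(Q')>i$. The vertex $\tau_ix_Q$ lies in no damaged pair, so its neighbourhood is known. Thus we know $I(Q,Q')$. By (F1) and (F2) the graph $G$ is determined, and the rate is $O(n^{82})$.

\paragraph{Case 3: neither of the above holds.}
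Let $R$ be the set of rigid pairs, so that $|R|>12m/13$. Let $\mathcal C$ be the set of components of $I[R]$. Let $Y$ be the set of vertices in those loose pairs that interact with a rigid pair. Since we are in neither of the previous cases, $|\mathcal C|<m/13$ and $|Y|<2m/13$. We construct a set $R_0\subseteq R$ in three steps.
\begin{enumerate}
\item[(a)] Start with a maximal independent set of $I[R]$. It is dominating and has fewer than $m/13$ elements. If a dominating set of a connected graph is not connected, then two of its pieces can be joined by adding at most two vertices. In this way we obtain fewer than $3m/13$ pairs that meet every $C\in\mathcal C$ in a connected dominating set.
\item[(b)] For each pair contained in $Y$, add a rigid pair that interacts with it. This adds fewer than $m/13$ pairs.
\item[(c)] Let $\Sigma=\mathbb Z_2^{\mathcal C}\times\mathrm{Sym}(Y)$. For a pair $Q$ in a component $C\in\mathcal C$ consider the subgroup
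\[
	\Sigma_Q:=\bigl\{(\varepsilon,\pi)\in\Sigma:\ \pi(N(x)\cap Y)=N(\sigma^{\varepsilon_C}x)\cap Y\text{ for both }x\in Q\bigr\}.
\]
The group $\Sigma$ embeds in the symmetric group of degree $2|\mathcal C|+|Y|<4m/13$. By Lemma~\ref{lem:cited}(ii), the group $\bigcap_{Q\in R}\Sigma_Q$ is the intersection of fewer than $8m/13$ of the $\Sigma_Q$. Add the corresponding pairs.
\end{enumerate}
As $|R_0|<12m/13$, there is a pair $P=\{x,\sigma x\}\in R\setminus R_0$. By (a) it interacts with some $Q_0\in R_0$. We damage only $P$, with survivor $x$, and the code consists of $x$ and $Q_0$. This gives rate $O(n^3)$, provided that we can recover the set $D$ of vertices that split $P$.

Put $U=N(x)\setminus P$. We claim that
\begin{equation}\label{eq:recover}
	D=\bigcap_\tau\,(U\triangle\tau U),
\end{equation}
where $\tau$ ranges over the automorphisms of $G-P=H-x$ that exchange the two vertices of $Q_0$. The right-hand side depends only on $H$, $x$ and $Q_0$, so by (F2) the claim finishes the proof.

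The restriction of $\sigma$ is one such $\tau$, and $U\triangle\sigma U=D$. It remains to show that $D\subseteq U\triangle\tau U$ for every $\tau$. By rigidity, $\tau$ maps each pair in $R\setminus\{P\}$ onto itself. If two of these pairs interact, then $\tau$ preserves the matching between them, so it exchanges the vertices of both or of neither. By (a), each $C\in\mathcal C$ stays connected when $P$ is removed. Hence there is an $\varepsilon\in\mathbb Z_2^{\mathcal C}$ such that $\tau$ acts as $\sigma^{\varepsilon_C}$ on all pairs of $C$ other than $P$.

By (b), $Y$ is the set of vertices outside the rigid pairs that split some pair of $R_0$. Therefore $\tau Y=Y$. Since $\tau$ is an automorphism of $G-P$, the element $(\varepsilon,\tau|_Y)$ lies in $\Sigma_Q$ for all $Q\in R_0$. By (c) it also lies in $\Sigma_P$.

The component $C$ that contains $P$ also contains $Q_0$, so $\varepsilon_C=1$. It follows that $\tau U$ and $\sigma U$ agree on $Y$. They also agree on every pair of $C$ other than $P$, because $\tau=\sigma$ there. Every vertex of $D$ lies in $Y$ or in such a pair, and so $D=U\triangle\sigma U\subseteq U\triangle\tau U$. This proves \eqref{eq:recover} and completes the proof of Theorem~\ref{thm:inequality}.\qed

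\end{document}
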